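\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\nb}{\bar n}
\newcommand{\zb}{\bar z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{DOUBLE SCALING OF ANGULAR CORRELATIONS\\ INSIDE JETS TWO ORDERS BEYOND THE\\
DOUBLE LOGARITHMIC APPROXIMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distribution in the relative angle of two particles in a QCD jet is
derived in closed form two orders beyond the double logarithmic
approximation, with running coupling and full colour. This determines its
absolute normalization and the complete $\sqrt{\alpha_s}$ correction, with
$\Lambda$ as the only parameter. After a calculable shift of the jet
hardness, each order is given by a function of one scaling variable $\ve$,
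the same for quark and gluon jets. The formulae extend to $n$-particle
correlation integrals. We bound the error with respect to the exact solution
of the cascade equation, and recover by integration the known
next-to-leading second multiplicity moment.
\end{abstract}

\section{Introduction}

If hadronization acts locally in phase space, as assumed in Local Parton
Hadron Duality (LPHD) \cite{LPHD}, the number of hadrons per parton cancels
in normalized correlations. Perturbative QCD should then predict their size
as well as their shape. Such a test needs a calculation whose relative error
vanishes at high energy.

Ochs and Wosiek \cite{OW1,OW2} considered the distribution
$\rho^{(2)}(\vt_{12},P,\Theta)$ in the relative angle of two partons in a
jet of momentum $P$ and half opening angle $\Theta$. In the double
logarithmic approximation (DLA) they found the scaling law
\begin{equation}
\frac{\ln(\vt_{12}\rho^{(2)})}{2\beta\sqrt y}\to\omega(t/y,2),\qquad
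y=\ln\frac{P\Theta}{\Lambda},\qquad t=\ln\frac{\Theta}{\vt_{12}},
\label{dla}
\end{equation}
with $\beta^2=4N_c/\beta_0$ and $\beta_0=11N_c/3-2N_f/3$. This fixes the
term of order $\sqrt y$ in the logarithm of the correlation. As they point
out, it does not fix the normalization.

Related scaling laws were obtained for azimuthal correlations \cite{DMO} and
for multiplicity moments in angular cells \cite{DD,BMP}. Corrections to the
exponents of these moments are known from the modified leading logarithmic
approximation (MLLA) \cite{DD}, and from energy conservation with an
approximate treatment of the running coupling \cite{MP}; see \cite{KOW} for
a review. Higher orders have since been reached for one-particle quantities:
energy spectra \cite{Vogt,PRE}, mean subjet multiplicities \cite{MSS} and
the hadron number flux \cite{CCSZ,Wang}. To our knowledge the complete term
of order $y^0$ in $\ln\rho^{(2)}$ has not been given, nor the term of order
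$y^{-1/2}$.

Here we calculate both, for any fixed $t/y<1$. The evolution kernel and the
one-particle moments that we use are known. The new results are the solution
for the correlation, the form that double scaling takes at this accuracy,
and the error bound.

\section{Theoretical scheme}

We use the angular ordered cascade with complete splitting functions and
energy conservation \cite{QCD}. Let $c=C_F/N_c$, $\tau=N_f/2N_c$ and
$\zb=1-z$. A parton $i$ splits into $i'(z)\,i''(\zb)$ at the rate
$a(y+\ln z\zb)\,w(z)\,dz$ per unit logarithm of the angle, where
\begin{equation}
w_{g\to gg}=\frac12\Big(\frac z{\zb}+\frac{\zb}z+z\zb\Big),\qquad
w_{g\to q\bar q}=\frac\tau2(z^2+\zb^2),\qquad
w_{q\to gq}=c\,\frac{1+\zb^2}{2z}.
\end{equation}
The coupling $a=2N_c\alpha_s/\pi$ runs at two loops,
\begin{equation}
a(y)=\frac{\beta^2}{y}\Big(1-\eta\,\frac{\ln 2y}{y}\Big),\qquad
\eta=\frac{\beta_1}{2\beta_0^2},
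\end{equation}
with $\beta_1=102-38N_f/3$ for $N_c=3$. It is set to zero below the cutoff
$\lambda=\ln(Q_0/\Lambda)>0$. Summing over the splittings of $i$, define
\begin{equation}
(KM)_i(y)=\sum\int_0^1\!dz\,a(y+\ln z\zb)\,w(z)
\big[M_{i'}(y+\ln z)+M_{i''}(y+\ln\zb)-M_i(y)\big].
\label{K}
\end{equation}
The mean multiplicities obey $\partial_y\nb=K\nb$ with $\nb_i(\lambda)=1$.

Let $R_i(y,t)\,dt$ be the mean number of ordered pairs whose last common
ancestor splits at the angle $\Theta e^{-t}$. After a splitting at a larger
angle the pair belongs to one of the two daughters. Therefore
\begin{align}
(\partial_t+\partial_y)R&=KR,\label{evol}\\
R_i(y,0)&=2\sum\int_0^1\!dz\,a(y+\ln z\zb)\,w(z)\,
\nb_{i'}(y+\ln z)\,\nb_{i''}(y+\ln\zb).\label{init}
\end{align}

We identify $R$ with $\vt_{12}\rho^{(2)}$, neglecting powers of
$\vt_{12}/\Theta$. The accuracy of this step follows from the usual power
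counting in $\gamma\sim\sqrt a$, with $y$ and $t$ of order $\gamma^{-2}$. A
relative error of order $\gamma^2$ requires the evolution rate through order
$\gamma^3$, and the two ends of the evolution through relative order
$\gamma$.

\emph{Evolution rate.} At angles much larger than $\vt_{12}$ the pair acts
as one detected particle. By collinear factorization and boost invariance it
evolves with the kernel of the one-particle spectrum. On functions $e^{py}$
with $p\sim\gamma$, the terms that (\ref{K}) could miss through order
$\gamma^3$ are $a^2/p^2$, $a^3/p^3$ and $a^2/p$. The reciprocity relation
\cite{DMS}, verified for the singlet eigenvalues through three loops
\cite{CYZZ}, equates them with the corresponding terms of the larger
space-like eigenvalue \cite{VMV}. There the first two are absent, and the
third has the coefficient $\kappa=\tau(26c-23)/36$. The one-loop coefficient
function has only a double pole at the soft point, and its scale dependence
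is reproduced by the argument of the coupling in (\ref{K}). The double soft
calculation of \cite{MSS} gives the same $\kappa$. The only change needed is
thus $a\to a(1+\kappa a)$, which we absorb by taking
\begin{equation}
\Lambda=\Lambda_{\overline{\rm MS}}\;e^{\beta^2\kappa}.
\end{equation}

\emph{Ends of the evolution.} One additional soft gluon at a comparable
angle occurs with relative weight $O(\gamma)$. Angular ordering gives its
rate exactly after integration over its direction \cite{QCD}, so the number
of pairs is correct. Such a gluon can, however, make $\ln\vt_{12}$ differ by
$O(1)$ from the logarithm of the splitting angle. This only moves pairs in
$t$. Since $\partial_t\ln R=O(\gamma)$, the net effect is $O(\gamma^2)$. A
crossing of the cone boundary needs two soft emissions or one hard emission
at angles of order $\Theta$, and is also $O(\gamma^2)$. For a finite cone in
$e^+e^-$ annihilation, the $q\bar q$ antenna shows that $\Theta$ should be
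read as $2\tan(\Theta/2)$.

The application to hadrons rests on this counting and on LPHD. The solution
of (\ref{evol}), (\ref{init}) and its error bound need no further
assumption.

\section{Scaling results}

We need the constants
\begin{equation}
r_1=\frac16+\frac\tau3(1-2c),\quad B=\frac34+r_1,\quad k=\beta^2B,\quad
C=\frac{67}{36}-\frac{\pi^2}6-\frac{13}{18}\tau c+\frac23\tau c\,r_1 .
\end{equation}
For a jet of type $i$ we put $c_g=1$, $c_q=c$ and introduce the shifted
hardness
\begin{equation}
Y=y+\nu+r_1\delta_{iq},\qquad
\nu=\eta(\ln2y+2)-\beta^2C-\frac{(2k+1)(2k+3)}{16\beta^2},
\label{Y}
\end{equation}
together with $\gamma=\beta/\sqrt Y$ and $\ve=t/Y$. The shift is chosen so
that the known expansion of the multiplicity \cite{DN} has no term of
relative order $\gamma$:
\begin{equation}
\nb_i=\mathcal N c_i\,\gamma^{k-1/2}e^{2\beta\sqrt Y}\,[1+O(\ln y/y)].
\label{mult}
\end{equation}
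Only the constant $\mathcal N$ depends on $Q_0$.

We define the scaling functions for a general rank $n>1$ and two parameters
$\mu$ and $j$. The variable $u\in[n,\infty)$ parametrizes $\ve\in[0,1)$
through
\begin{equation}
\ve=\frac{u^2-n^2-2\ln(u/n)}{(u-1/u)^2},\qquad
\omega(\ve,n)=u-\ve\,(u-1/u).
\label{omega}
\end{equation}
This $\omega$ is the function of \cite{OW2}. With
\begin{equation}
h=\frac{u^2-1}{u^2+1},\quad \Delta=n^2-1+2\ln\frac un-2h,\quad
d=\frac{2h^3}\Delta,\quad m=\mu-kh-\frac{h^2}2,
\end{equation}
the two new functions are
\begin{align}
\chi_1(\ve)&=\mu\ln\frac{u-1/u}{n-1/n}+k\ln\frac nu
+\frac12\ln\frac{(n^2-1)h}{\Delta},\label{chi1}\\
\chi_2(\ve)&=\Big(u-\frac1u\Big)\left[\frac{j}{n-1/n}
+(\beta^2C-\eta)\ln\frac{u^2-1}{n^2-1}+\frac{G(u)-G(n)}{\beta^2}\right],
\label{chi2}
\end{align}
where
\begin{align}
G(u)&=\frac1{4\Delta}\Big[\frac14-m^2+(k+h)h(1-h^2)
+d\Big(m+\frac12-\frac34h^2\Big)-\frac5{12}d^2\Big]-V(h),\label{G}\\
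V(h)&=\frac{2k^2-1}{16}\,h+\frac k8\,h^2+\frac5{96}\,h^3 .
\end{align}

\paragraph{Two-particle correlation.} Take
\begin{equation}
n=2,\qquad \mu=k,\qquad
j=\frac1{4\beta^2}-\frac B2+\frac\tau3(1-c)(1-5c).
\label{par}
\end{equation}
Our main result is that $\hat r=\rho^{(2)}/\nb^2$ satisfies
\begin{equation}
\boxed{\;\vt_{12}\,\hat r_i=\frac{2\gamma}{c_i}
\exp\Big\{2\beta\sqrt Y\,[\omega(\ve,2)-2]+\chi_1(\ve)+\gamma\chi_2(\ve)\Big\}
\Big[1+O\Big(\frac{\ln y}{y}\Big)\Big]\;}
\label{main}
\end{equation}
as $y\to\infty$, uniformly for $\ve$ in any closed subinterval of $(0,1)$.
It is derived in Appendix~A, and the error bound is proved in Appendix~B.
The normalization factor is
\begin{equation}
e^{\chi_1}=\Big[\frac43\Big(1-\frac1{u^2}\Big)\Big]^k
\sqrt{\frac{3h}{3+2\ln(u/2)-2h}}\;,
\end{equation}
and $G(2)=25/288+k/24-7k^2/72$.

The cutoff has dropped out of (\ref{main}). Double scaling persists order by
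order: the coefficients of $\sqrt Y$, $1$ and $1/\sqrt Y$ in the exponent
depend on $\vt_{12}$, $P$ and $\Theta$ only through $\ve$. The terms
$\ln y/\sqrt y$ from the two-loop coupling are absorbed by the same shift
(\ref{Y}) as in the multiplicity. So is the whole difference between quark
and gluon jets, apart from the factor $1/c_i$. At equal $P$, $\Theta$ and
$\vt_{12}$ this means
\begin{equation}
\hat r_q/\hat r_g=(N_c/C_F)\,[1+r_1(u-2)\gamma+O(\ln y/y)].
\end{equation}

Table 1 lists some values. For $\gamma=0.45$ the term $\gamma\chi_2$ lowers
the correlation by about 30\% at $\ve=0.25$ and 60\% at $\ve=0.6$.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccc}
$u$ & 2 & 2.25 & 2.5 & 3 & 4\\ \hline
$\ve$ & 0 & 0.254 & 0.409 & 0.589 & 0.755\\
$\omega$ & 2 & 1.792 & 1.641 & 1.429 & 1.170\\
$\chi_1$ & 0 & 0.130 & 0.210 & 0.293 & 0.336\\
$\chi_2$ & $-0.50$ & $-0.83$ & $-1.20$ & $-2.03$ & $-3.90$
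\end{tabular}
\caption{The scaling functions in (\ref{main}) for $N_c=3$, $N_f=5$.}
\end{table}

\paragraph{Small $\ve$.} Most pairs have $\ve=O(\gamma)$. There a second
term contributes, because the primary quark may still be the common
ancestor. Let $\Psi_i^+$ be $\nb_i^2$ times the right side of (\ref{main})
without the error term. For every $\ve_1<1$ we prove, uniformly in
$0\le t\le\ve_1y$,
\begin{equation}
R_i=\Psi_i^+\,[1+O(\ln y/y)]+\Psi_i^- .
\label{unif}
\end{equation}
Here, with $\bar\gamma=\beta/\sqrt{y-t}$,
\begin{align}
\Psi_q^-&=-\frac{1-c}{c}\Big[1+\frac\tau3(1-5c)\bar\gamma\Big]
\Big(1-\frac ty\Big)^{2\tau c\beta^2/3}\partial_y\,\nb_q^2(y-t),
\label{minus}\\
\Psi_g^-&=-\tfrac43\tau\bar\gamma\,\Psi_q^- .\nonumber
\end{align}
The ratio $\Psi^-/\Psi^+$ falls exponentially in $\ve\sqrt y$, so
(\ref{unif}) implies (\ref{main}).

\paragraph{Consistency with the global moment.} The integral of $R_i$ over
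$t$ must give the second factorial moment $F_{2,i}\,\nb_i^2$. Through
relative order $\gamma$ we find (Appendix~A)
\begin{align}
\int dt\,\Psi_i^+&=\frac{4\nb_i^2}{3c_i}
\Big[1+\gamma\Big(j+\frac{k-2}{6\beta^2}\Big)\Big],\label{sum}\\
\int dt\,\Psi_q^-&=-\frac{1-c}c\,\nb_q^2
\Big[1+\frac\tau3(1-6c)\gamma\Big].\nonumber
\end{align}
For $N_c=3$ their sum gives $F_{2,q}=7/4-(55/48-5N_f/486)\gamma$. For the
two jets of $e^+e^-$ annihilation this becomes
\begin{equation}
\frac{1+F_{2,q}}2=\frac{11}8
\Big[1-\frac{4455-40N_f}{1782}\sqrt{\frac{\alpha_s}{6\pi}}\;\Big],
\end{equation}
which is the result of Malaza and Webber \cite{MW}, including its $N_f$
dependence. It was not used in deriving (\ref{unif}).

\paragraph{Higher rank.} Let $M^{(n)}_i(y,t)$ be the mean number of ordered
$n$-tuples with all relative angles below $\Theta e^{-t}$. It obeys
(\ref{evol}), with the global factorial moment as initial value. We take the
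latter in its known form $F_{n,i}\,\nb_i^n\,[1+\varphi_{n,i}\gamma
+O(\ln y/y)]$ \cite{MW}. Then, for fixed $n\ge2$ and $0<\ve<1$,
\begin{equation}
\frac{M_i^{(n)}}{\nb_i^n}=\frac{F_{n,g}}{c_i^{\,n-1}}
\exp\Big\{2\beta\sqrt Y\,[\omega(\ve,n)-n]+\chi_1+\gamma\chi_2\Big\}
[1+O(\ln y/y)],
\label{rank}
\end{equation}
where now
\begin{equation}
\mu=(n-1)k-\frac n2,\qquad
j=\varphi_{n,g}+\frac{2\tau n}3\Big(c^n\frac{F_{n,q}}{F_{n,g}}-c\Big).
\label{parn}
\end{equation}

\paragraph{Event mixing.} The ratio $r=\rho^{(2)}/\rho^{(2)}_{\rm norm}$ of
\cite{OW1} also involves the one-particle distribution near the jet axis.
Beyond the DLA this depends on the choice of axis. For the energy weighted
axis of \cite{EMMC}, the multiplicity $\nb_i(y,t)$ within the angle
$\Theta e^{-t}$ obeys (\ref{evol}) with weights $z$ and $\zb$ on the two
daughters. These remove the soft pole, and one obtains the familiar single
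logarithmic form (cf.\ \cite{PRM})
\begin{equation}
\nb(y,t)=(1-t/y)^{-\beta^2\mathsf K(1+\bar\gamma)}\;\nb(y-t).
\end{equation}
The $2\times2$ matrix $\mathsf K$ is defined by
$Ke^{py}=a\mathsf K(p)e^{py}$ at fixed coupling. By the counting of
Section~2, $\vt_{12}\rho^{(2)}_{\rm norm}=-\partial_t\,\nb_i^2(y,t)$ through
relative order $\gamma$. Together with (\ref{unif}) this gives $r$ to the
same order.

\medskip
Equation (\ref{unif}) can be tested without adjusting a normalization, with
quark jets from $e^+e^-$ annihilation and with quark and gluon enriched jets
at the LHC. We have made no comparison with data. Since $\gamma$ is
$0.4$--$0.5$ at these energies, the omitted terms of relative order
$\alpha_s$ may still be visible. The result does not cover $\ve\to1$, where
the scale of the last splitting approaches $Q_0$.

\appendix
\section{Solution of the evolution equation}

We write $D=\partial_t+\partial_y$, $L=D-K$ and $b=1/\beta^2$. A prime
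denotes $\partial_y$. The \emph{residual} of a positive function $M$ is
$(LM)_i/M_i$.

\paragraph{Expansion of the kernel.} Suppose that $M'=O(\gamma)M$ and
$M''=O(\gamma^2)M$. The $1/z$ pole of the soft daughter in (\ref{K}) gives
$I[M]=\int^y aM\,dy'$. In all other terms the $z$ integral converges after
Taylor expansion in $\ln z$, and the coupling may be taken at $y$ because
$a'=O(\gamma^4)$. Up to $O(\gamma^4)M$,
\begin{align}
(KM)_g&=I[M_g]-a\Big[\Big(\frac{11}{12}+\frac\tau3\Big)M_g
-\frac{2\tau}3M_q\Big]
+a\Big[\Big(\frac{67}{36}-\frac{\pi^2}6\Big)M_g'
-\frac{13\tau}{18}M_q'\Big],\nonumber\\
(KM)_q&=c\,I[M_g]-\frac34ca\,M_g
+ca\Big[\frac78M_g'-\Big(\frac{\pi^2}6-\frac58\Big)M_q'\Big].
\label{exp}
\end{align}

Let $p>0$, of order $\gamma$, be the leading term of $M'/M$, so that
$I[M]\simeq aM/p$. There are two kinds of solution. For the first,
$DM_g\simeq(a/p)M_g$. From (\ref{exp}),
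\[
D(M_q-cM_g)=ca\big[r_1M_g-\tfrac23\tau(M_q-cM_g)\big]+O(\gamma^3)M_g ,
\]
and hence
\begin{equation}
M_q=c\,(1+r_1p+v)\,M_g,\qquad v=O(\gamma^2).
\label{vec}
\end{equation}
The term $v$ adds $c(a/p)vM_g$ to the left side and is chosen to cancel the
terms of order $\gamma^3$. Its value is not needed, since it enters the
gluon equation only at order $\gamma^4$. That equation becomes
\begin{equation}
DM_g=I[M_g]-BaM_g+CaM_g' .
\label{scalar}
\end{equation}
By (\ref{vec}), $M_q(y)=cM_g(y+r_1)[1+O(\gamma^2)]$, which explains the
quark shift in (\ref{Y}).

For the second kind, $I[M_g]$ cancels $\frac23\tau aM_q$ in the gluon
equation. The quark equation then reads $DM_q\simeq-\frac23\tau caM_q$. If
$A_-'/A_-=n\gamma+O(\gamma^2)$, the functions
\begin{equation}
\Psi_q^-=A_-(y-t)\,(1-t/y)^{2\tau c\beta^2/3},\qquad
\Psi_g^-=-\tfrac23\tau n\bar\gamma\,\Psi_q^-
\label{second}
\end{equation}
therefore satisfy $L\Psi^-=O(\gamma^3)\Psi_q^-$.

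\paragraph{Initial values.} Data that grow like $\nb^n$ split, up to
relative order $\gamma^2$, into a solution of the first kind with gluon
component $A_+$ and one of the second kind:
\begin{equation}
A_+=M_g+\tfrac23\tau n\gamma\,(M_q-cM_g),\qquad
A_-=M_q-c\,(1+r_1n\gamma)A_+ .
\label{split}
\end{equation}
Expanding (\ref{init}) in the same way as $K$ and using $\nb'=K\nb$, we get,
up to $O(\gamma^3)\nb^2$,
\begin{align*}
R_g(y,0)&=2\nb_gI[\nb_g]-\tfrac{11}6a\nb_g^2+\tfrac23\tau a\nb_q^2
=(\nb_g^2)'+\tfrac23\tau a(\nb_g-\nb_q)^2,\\
R_q(y,0)&=2c\,\nb_q\big(I[\nb_g]-\tfrac34a\nb_g\big)=(\nb_q^2)' .
\end{align*}
Also $\nb_g'/\nb_g\simeq\gamma+(b/4-B/2)\gamma^2$. Equations (\ref{second})
and (\ref{split}) now give (\ref{minus}) and
\begin{equation}
A_+=F\gamma^s\,\nb_g^n\,(1+j\gamma),
\label{Aplus}
\end{equation}
with $F=2$, $s=1$ and $n$, $j$ as in (\ref{par}). For $M^{(n)}$ they give
(\ref{Aplus}) with $F=F_{n,g}$, $s=0$ and $j$ as in (\ref{parn}).

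\paragraph{Separated solutions.} Put $M_g=e^{-Et}\psi_E(y)$ in
(\ref{scalar}). The functions $e^{-Ey}\psi_E$ describe the energy moments of
the one-particle spectrum (cf.\ \cite{QCD,PRE}). With $\cP=\psi_E'/\psi_E$
and $\cQ=I[\psi_E]/\psi_E$ we have
\[
\cP-E=\cQ-Ba+Ca\cP,\qquad \cQ'+\cP\cQ=a .
\]
First take $a=\beta^2/y$, and expand $\cP=p+\cP_1+\cP_2$ and
$\cQ=q+\cQ_1+\cQ_2$ in powers of $\gamma\sim E$. At leading order $p-q=E$
and $pq=a$. Let $\sigma=p+q$ and $u^2=p/q$. Then $h=E/\sigma$ and
$p'=q'=-ba^2/\sigma$. The next two orders give
\begin{gather*}
\cP_1=\frac{ba^2}{\sigma^2}-\frac{Bap}\sigma,\qquad
\cQ_1=\frac{ba^2}{\sigma^2}+\frac{Baq}\sigma,\\
\sigma\cP_2=Cap^2-\cQ_1'-\cP_1\cQ_1
=a^2\Big\{\frac{Cp}q+b^2\Big[k^2\frac{1-h^2}4+k\frac{1-h^3}2
+\frac{3+2h^2-5h^4}{16}\Big]\Big\}.
\end{gather*}
The two-loop term of the coupling adds $-\eta ba^2\ln(2y)/\sigma$ to $\cP$.
The remaining residual is $O(\ln y/y^2)$. All integrals are elementary, with
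$dy=-\sigma\,dq/(ba^2)$ and $dq=-E\,dh/(2h^2)$:
\begin{align*}
\ln\psi_E={}&\frac{\beta^2}E(u^2-1+2\ln u)+k\ln q-\frac12\ln\sigma
-\beta^2C\,(q+E\ln q)\\
&-\frac{b\,(2k+1)(2k+3)}{32}\,\sigma-bE\,V(h)
+\eta\,[\,q(\ln2y+2)-E\ln p\,].
\end{align*}
Now evaluate $p$, $q$ and $u$ at $Y=y+\nu$ instead of $y$. The first term
produces the correction $-\nu p$, and all other changes are $O(\ln y/y)$.
Use $pq=\beta^2/y$ in the logarithms and $q=E/(u^2-1)$, and drop a function
of $E$ alone. This leaves
\begin{equation}
\ln\psi_E=\frac{\beta^2}E(u^2-1+2\ln u)+k\ln q-\frac12\ln\sigma
+E\big[(\beta^2C-\eta)\ln(u^2-1)-bV(h)\big],
\label{psi}
\end{equation}
where $E=\gamma(u-1/u)$ and $q=\gamma/u$. The limit $E\to0$ has the form
(\ref{mult}).

\paragraph{Superposition.} We integrate $e^{-Et}\psi_E$ parallel to the
imaginary $E$ axis with the weight
\[
E^{\mu-1}\exp\big[\beta^2(n^2-1-2\ln n)/E+A_2E\big].
\]
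The terms of order $1/\gamma$ and $\gamma^0$ in the exponent are
\[
\Phi=\frac{\beta^2}E\Big(u^2+n^2-2+2\ln\frac un\Big)-Et,\qquad
f=(\mu-1)\ln E+k\ln q-\frac12\ln\sigma .
\]
At fixed $Y$, the operator $E\partial_E$ sends $\ln u$, $\ln q$,
$\ln\sigma$, $h$ and $\Delta$ to $h$, $-h$, $h^2$, $h(1-h^2)$ and $2h^3$
respectively. With subscripts counting $E$ derivatives,
\begin{gather*}
\Phi_1=\frac{\beta^2}{E^2}\Big(u^2-n^2-2\ln\frac un\Big)-t,\qquad
\Phi_2=\frac{2\beta^2\Delta}{E^3},\\
E\Phi_3/\Phi_2=d-3,\qquad E^2\Phi_4/\Phi_2=12-4d-3h^2d,\\
Ef_1=m-1,\qquad E^2f_2=1-m-(k+h)h(1-h^2).
\end{gather*}
Since $h=\tanh\ln u$, we have $\Delta>n^2-1-2\ln n>0$. So $\Phi$ is strictly
convex for $E>0$. Its minimum is at the point (\ref{omega}), where
$\Phi=2\beta\sqrt Y\omega$. The first relative correction to the Gaussian
integral is
\[
-\frac{f_2+f_1^2}{2\Phi_2}+\frac{f_1\Phi_3}{2\Phi_2^2}
+\frac{\Phi_4}{8\Phi_2^2}-\frac{5\Phi_3^2}{24\Phi_2^3}=bE\,[G(u)+V(h)].
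\]
The saddle point expansion is therefore
\begin{align}
\ln\Psi_g^+={}&2\beta\sqrt Y\omega+\mu\ln E+k\ln q+\tfrac12\ln(h/\Delta)
+{\rm const}\nonumber\\
&+E\big[A_2+(\beta^2C-\eta)\ln(u^2-1)+bG(u)\big].
\label{saddle}
\end{align}
The integrand is analytic, and its modulus has a Gaussian maximum at the
saddle. The integral over a short piece of the path through the saddle thus
inherits the residual $O(\ln y/y^2)$. So does (\ref{saddle}), because the
omitted terms are $O(1/y)$ with derivatives $O(1/y^2)$.

At $t=0$ we have $u=n$, and (\ref{saddle}) reduces to
$2n\beta\sqrt Y+(\mu+k)\ln\gamma$ plus a constant and a multiple of
$\gamma$. It matches (\ref{Aplus}) if $\mu=s+(n-1)k-n/2$ and the constant
and $A_2$ are fixed by $F$ and $j$. Division by $\nb_g^n$ gives
(\ref{chi1}), (\ref{chi2}), and hence the expressions in (\ref{main}) and
(\ref{rank}).

\paragraph{The integrals (\ref{sum}).} At fixed $Y$ the saddle moves
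according to $dt=\Phi_2\,dE$. Hence
\[
-\partial_t\ln\Psi_g^+=E\Big[1-\frac{bE}{4\Delta}(2m+1-d)+O(\gamma^2)\Big].
\]
The correction equals the change of $bEG$ under $\mu\to\mu+1$, as it must.
The solution with $\mu=k$ is thus minus the $t$ derivative of one with
$\mu=k-1$. For the latter, at $u=n=2$, the right side is
$\frac32\gamma[1-b\gamma(k-2)/6]$. Dividing $A_+$ by it gives the first line
of (\ref{sum}). In the second line, the power of $1-t/y$ in (\ref{minus})
acts as $\exp(-\frac23\tau c\gamma^2t)$ and supplies the factor
$1-\tau c\gamma/3$.

\section{Bound on the error}

Because of the cutoff, $K$ is bounded on bounded ranges of $y$. It is a
positive integral operator, involving only arguments between $\lambda$ and
$y$, minus a multiplication operator. Integrating along $y-t={\rm const}$
and iterating gives a comparison principle: if $LM\ge0$, and $M\ge0$ at
$t=0$ and at $y=\lambda$, then $M\ge0$. The same holds for $\partial_y-K$
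acting on functions of $y$.

\paragraph{Mean multiplicity.} Let $\psi_i$ be the $E=0$ solution of
Appendix~A, continued to small $y$ as a smooth positive function. Its
residual is bounded by an integrable function $e(y)=O(\ln y/y^2)$. Then
$\psi\exp(\pm\int^ye)$ are a supersolution and a subsolution, so
$x_i=\nb_i/\psi_i$ stays between two positive constants.

In $\nb'=K\nb$ the softer daughter contributes $O(\gamma\psi)$. The harder
daughter and the loss term together contribute
$O(a)(\psi+\sup_{[y-\ln2,\,y]}|\nb'|)$. Since $a\to0$, it follows that
$\nb'=O(\gamma\psi)$. The differentiated equation gives
$\nb''=O(\gamma^2\psi)$ in the same way. Thus (\ref{exp}) applies to $\nb$.
With $x_0=I[\nb_g]/I[\psi_g]$ it yields
\begin{align*}
x_0'&=[\gamma+o(\gamma)]\,(x_g-x_0),\\
x_i'&=\gamma\,(x_0-x_i)+o(\gamma)\big(|x_g-x_0|+|x_q-x_0|\big)+O(\ln y/y^2).
\end{align*}
The differences $x_i-x_0$ relax at the rates $2\gamma$ and $\gamma$, so they
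are $O(\ln y/y^{3/2})$. Hence $x_i'=O(\ln y/y^2)$, and both $x_i$ tend to
the same positive limit with error $O(\ln y/y)$. This proves (\ref{mult}),
and with it the initial values of $R$ used above.

\paragraph{A global supersolution.} Fix a point $(y_*,t_*)$ with $y_*$ large
and $t_*\le\ve_1y_*$. We work in $\lambda\le y\le y_*$, $0\le t\le t_*$.
All constants below are independent of this point. Here we evaluate $\Phi$
at $y$ rather than $Y$. Let $E_*$, which is of order $y_*^{-1/2}$, be the
saddle for $(y_*,t_*)$, and put
\[
\Phi_*(y,t)=\Phi|_{E=E_*},\qquad S(y,t)=\min_E\Phi,\qquad
U_g=U_q=\exp\big(\Phi_*+Ay^{1/4}\big).
\]
Then $DU/U=q+\frac A4y^{-3/4}$. Moreover $U'/U$ decreases with $y$ and
exceeds $p\ge\max(E_*,\beta/\sqrt y)$. Since $U$ increases with $y$, the
gain from the harder daughter is smaller than the loss term, so
\[
\frac{KU}{U}\le\int_0^{1/2}\!dz\,\Big(\frac1z+{\rm const}\Big)
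a(y+\ln z\zb)\,z^p\le q+{\rm const}\cdot y^{-0.9}.
\]
For the last step, split the integral at $\ln(1/z)=y^{0.6}$. Thus $LU\ge0$
down to the cutoff, if the constant $A$ is large enough.

\paragraph{Localization.} By convexity, $\Phi_*-S\ge0$ vanishes only on the
curve along which the saddle equals $E_*$. This curve joins $(y_*,t_*)$ to
the line $t=0$. Along it $u$ decreases to $n$, so $t/y\le\ve_1$ and
$y\ge{\rm const}\cdot y_*$ on it. Fix a small $\delta>0$. By homogeneity,
$\Phi_*-S\ge{\rm const}\sqrt{y_*}$ at a distance in $y$ greater than
$\delta y_*$ from the curve.

Let $\zeta$ be a smooth cutoff, equal to 1 within the distance
$3\delta y_*$ of the curve and to 0 beyond $4\delta y_*$. Put
$Z=\zeta\Psi^+$ and $\Psi=\zeta(\Psi^++\Psi^-)$, using the smooth
expressions (\ref{saddle}), (\ref{vec}) and (\ref{second}). Since $DS=q$ is
positive and of order $y_*^{-1/2}$, on the support of $\zeta$
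\[
|\Psi^-|/\Psi^+\le{\rm const}\cdot e^{S(y-t,0)-S(y,t)}
\le{\rm const}\cdot e^{-\delta_1t/\sqrt{y_*}}
\]
for some $\delta_1>0$.

The terms that the cutoff introduces in $L\Psi$ and $LZ$ are of two types.
Either they involve a point at a distance greater than $\delta y_*$ from the
curve, where $\Psi^\pm/U$ is exponentially small in $\sqrt{y_*}$. Or they
involve a daughter at $y'<y-\delta y_*$, for which
$U(y')\le e^{-E_*\delta y_*}U(y)$. Both types are bounded by
$\tilde U=e^{-\delta_2\sqrt{y_*}}U$ for some $\delta_2>0$. The initial
values where $\zeta\ne1$ are also bounded by $\tilde U$, because
$R(y,0)\le e^{S(y,0)}$ times a power of $y_*$. With the residuals of
Appendix~A we obtain
\[
|L\Psi|,\ |LZ|\le\mathcal E(t)\,Z+\tilde U,\qquad
|R-\Psi|\le\mathcal E_0Z+\tilde U\quad\hbox{at }t=0,
\]
where $\mathcal E_0=O(\ln y_*/y_*)$ and
\[
\mathcal E(t)={\rm const}\cdot\big(y_*^{-2}\ln y_*
+y_*^{-3/2}e^{-\delta_1t/\sqrt{y_*}}\big).
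\]
Both $R$ and $\Psi$ vanish at $y=\lambda$.

\paragraph{Comparison.} Let $\xi(t)=\mathcal E_0+2\int_0^t\mathcal E$. It is
$O(\ln y_*/y_*)$, and in particular less than 1. The function
$W=\xi Z+3(1+t)\tilde U$ satisfies
\[
LW\ge2\mathcal EZ-\xi\,(\mathcal EZ+\tilde U)+3\tilde U
\ge\mathcal EZ+\tilde U .
\]
The comparison principle, applied to $W\pm(R-\Psi)$, gives $|R-\Psi|\le W$.
At $(y_*,t_*)$ we have $\zeta=1$ and $\Phi_*=S$, so $\tilde U/Z$ is
exponentially small in $\sqrt{y_*}$. This proves (\ref{unif}), and therefore
(\ref{main}). The same argument with $M^{(n)}$ in place of $R$ proves
(\ref{rank}).

Only an upper bound on the initial values at small $y$ was used. A bounded
extra source of pairs near the cutoff, as from resonance decays, therefore
leaves the results unchanged.

\end{document}
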